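\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cN{\mathcal N}
\def\cE{\mathcal E}
\def\MN{(M,\mathcal N)}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\p{\mathfrak p}
\def\n{\mathfrak n}
\def\ot{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Web}{Web}
\DeclareMathOperator{\RT}{RT}

\begin{document}

\title[Quantum integers and the splitting map]{Stated $SL_n$-skein modules, quantum integers, and the splitting map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skein theory, $SL_n$, roots of unity, splitting map, trace identities}

\begin{abstract}
Let $n\geq 2$, let $v$ be an invertible element of a commutative domain $R$, and put $q=v^{2n}$. We prove that the splitting map of stated $SL_n$-skein modules is injective for all marked 3-manifolds if and only if every quantum integer $[k]$, $k\ge1$, is invertible in $R$. For connected 3-manifolds with at least one marking, the only further parameters for which it is always injective are those with $q^2=1$.

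In particular, Wang's conjecture that the splitting map is injective when $v^4=1$ holds exactly when $R$ contains $\mathbb Q$. The counterexamples come from closed 3-manifolds on which a trace polynomial vanishes for all representations over all commutative rings, although it defines a nonzero skein.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an integer $n\geq 2$, a commutative domain $R$ and an invertible element $v\in R$. Put
\[
q=v^{2n},\qquad [k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}\quad(k\geq 1).
\]
The elements $[k]$ are the {\bf quantum integers}. All 3-manifolds are oriented.

L\^e and Sikora \cite{LS} attached an $R$-module $S_n(M,\cN,v)$ to each {\bf marked 3-manifold}, that is, to a 3-manifold $M$ with a family $\cN$ of oriented open intervals in $\partial M$ having disjoint closures. For $\cN=\emptyset$ it is equivalent to Sikora's skein module \cite{Sik}. Markings make it possible to cut. A properly embedded disk $D$ gives a {\bf splitting map} $\Theta_D$ from the skein module of $\MN$ to that of the manifold cut along $D$. A closely related map is the {\bf adding marking map}
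\[
l_e:S_n(M,\cN,v)\to S_n(M,\cN\cup e,v).
\]

For thickened surfaces, the splitting map is injective when $n=2$ \cite{Le}, when $n=3$ \cite{Hig}, and when the surface is connected with nonempty boundary \cite{LS}. For general 3-manifolds, Wang \cite{W1} proved injectivity over $\mathbb C$ when $v=1$, and for all $v$ when the boundary component containing $\partial D$ is already marked. In \cite{W2} he treated surfaces with $v^{2n}=1$, 3-manifolds with $v=-1$, and connected 3-manifolds with $\cN\neq\emptyset$ and $v^4=1$. He conjectured that the splitting map is injective for every marked 3-manifold when $v^4=1$ \cite[Conjecture 8.9]{W2}. In the other direction, Costantino and L\^e \cite{CL} found non-injective splitting and adding marking maps for $n=2$, $R=\mathbb C$, and $q$ a root of unity with $q^2\neq1$.

We determine all triples $(n,R,v)$ for which these maps are always injective. For a closed connected 3-manifold $M$, let $\widetilde M$ be the complement of an open ball, with one marking on its boundary.

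\begin{theorem}\label{A}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every quantum integer is invertible in $R$.
\item[(b)] Every splitting map of every marked 3-manifold is injective.
\item[(c)] Every adding marking map of every marked 3-manifold is injective.
\item[(d)] The map $S_n(M,\emptyset,v)\to S_n(\widetilde M,v)$ is injective for every closed connected 3-manifold $M$.
\end{enumerate}
\end{theorem}

Over a field, (a) says that $q$ is not a root of unity, or that $q^2=1$ and the characteristic is zero. Over the universal ring $\Z[v^{\pm1}]$ it fails. The sufficiency of (a) is an averaging argument of a familiar kind; for generic $q$ it is implicit in the theory of internal skein modules \cite{GJS}, and for $n=2$ one may compare \cite{KM}. The substance of the theorem is the converse.

The second theorem extends \cite[Theorems 1.4(1) and 1.6]{W2} from $v^4=1$ to their exact range.

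\begin{theorem}\label{B}
The following are equivalent.
\begin{enumerate}
\item[(a)] Either $v^{4n}=1$, or every quantum integer is invertible in $R$.
\item[(b)] Every splitting map of every connected $\MN$ with $\cN\neq\emptyset$ is injective.
\item[(c)] Every adding marking map of every connected $\MN$ with $\cN\neq\emptyset$ is injective.
\end{enumerate}
\end{theorem}

The difference between the two theorems is accounted for by the following examples, which are the hardest part of the paper.

\begin{theorem}\label{C}
For every $n\geq2$ and every prime $p$ there is a closed connected 3-manifold $M$ such that $S_n(M,\emptyset,v)\to S_n(\widetilde M,v)$ is not injective whenever $v^{4n}=1$ and $p$ is not invertible in $R$.
\end{theorem}

\begin{corollary}\label{D}
Suppose that $v^{4n}=1$. The splitting map is injective for all marked 3-manifolds if and only if $\mathbb Q\subset R$. In particular, \cite[Conjecture 8.9]{W2} is true over domains containing $\mathbb Q$ and false over all other domains.
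\end{corollary}

In \cite{W2}, injectivity for all marked 3-manifolds at $v=\pm1$ is stated over an arbitrary domain, by carrying over results proved over $\mathbb C$ in \cite{W1}. Corollary \ref{D} shows that these statements need the hypothesis $\mathbb Q\subset R$. Our counterexamples are not thickened surfaces, and we make no claim about surfaces when condition (a) of Theorem \ref{A} fails.

Section \ref{s3} contains the positive results. In Section \ref{s4} we treat $q^2\neq1$ by sliding strands over spheres, as was done for $n=2$ in \cite{HP,CL}. Sections \ref{s5} and \ref{s6} construct the examples of Theorem \ref{C}. The proofs are assembled in Section \ref{s7}.

\section{Preliminary}

\subsection{Stated $SL_n$-skein modules}
We follow the conventions of \cite{LS,W2}. Put
\[
h=q-q^{-1},\qquad t=(-1)^{n-1}q^nv^{-2},\qquad c_i=(-q)^{n-i}v^{n-1},\qquad \bar i=n+1-i.
\]
A {\bf stated web} in $\MN$ is a ribbon graph with oriented edges, possibly with circle components. Its interior vertices are $n$-valent sinks or sources, and its endpoints lie on $\cN$ and carry states in $\{1,\dots,n\}$. The module $S(M,\cN)=S_n(M,\cN,v)$ is spanned by isotopy classes of stated webs, subject to local relations. The interior relations are
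\begin{align}
v^2X_+-v^{-2}X_-&=hX_0,\label{r1}\\
\text{positive kink}&=t\cdot\text{straight strand},\label{r2}\\
\text{trivial circle}&=(-1)^{n-1}[n],\label{r3}\\
\text{sink facing a source}&=(-q)^{\binom n2}\sum_{\sigma\in\mathfrak S_n}(-q^{-1}v^2)^{|\sigma|}\sigma_+.\label{r4}
\end{align}
Here $X_\pm$ are the two crossings, $X_0$ is their oriented smoothing, and $\sigma_+$ is the positive permutation braid, which has $|\sigma|$ crossings. There are four relations at a marking. Reading states in the direction of the marking, two of them are
\begin{align}
\text{trivial arc with states }(i,\bar j)&=\delta_{ij}c_i,\label{r5}\\
\text{strand near the marking}&=\sum_i c_{\bar i}^{-1}\,\big(\text{cut strand with states }(i,\bar i)\big).\label{r6}
\end{align}
The other two remove a vertex or a crossing next to the marking. All four are cases of \eqref{rt} below.

The definition makes sense over any commutative ring, and it commutes with change of rings. Embeddings of marked 3-manifolds induce linear maps; several markings may be sent into one. We write $S(M)=S(M,\emptyset)$. This module does not change when a ball is removed from $M$.

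\subsection{The Reshetikhin--Turaev functor}
Let $U$ be Lusztig's divided power form of $U_q(\mathfrak{sl}_n)$, and let $V$ be its vector representation. A word $\eta$ in the signs $\pm$ determines a tensor product $V^\eta$ of copies of $V$ and $V^*$. Let $\Web(\eta,\eta')$ be the module of unstated webs in a cube from $\eta$ to $\eta'$, modulo \eqref{r1}--\eqref{r4}. We use the following results of \cite{Sik,LS}.

\begin{enumerate}
\item[(i)] There is a monoidal functor $\RT:\Web(\eta,\eta')\to\mathrm{Hom}_U(V^\eta,V^{\eta'})$ which sends crossings to the braiding. It identifies $\Web(\emptyset,\emptyset)$ with $R$.
\item[(ii)] Suppose that the endpoints of a web $\alpha$ on a marking $e$ have type $\eta$. Their states index the standard basis of $V^\eta$, so a skein $\alpha[x]$ is defined for each $x\in V^\eta$. If a web $\tau$ in a cube is inserted between $e$ and a web $\alpha$, then
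\begin{equation}\label{rt}
(\alpha\circ\tau)[x]=\alpha[\RT(\tau)x].
\end{equation}
\item[(iii)] The skein module of a ball with two markings is the free $R$-module $O=O_q(SL_n)$. Stated parallel strands of type $\eta$ joining the markings correspond to the matrix coefficients of $V^\eta$.
\end{enumerate}

\subsection{The splitting map}\label{split}
Let $D$ be a properly embedded disk which misses the closure of $\cN$ and contains an oriented open interval. Cutting along $D$ produces two new markings. To compute $\Theta_D(\alpha)$, make $\alpha$ meet $D$ only in the interval, cut, and sum over all states that agree on the two sides \cite{LS}.

If $D$ is a small boundary-parallel disk, then $\Theta_D(\alpha)=l_e(\alpha)\ot\emptyset$. Hence a non-injective adding marking map of $\MN$ gives a non-injective splitting map of $\MN$.

Conversely, let $D$ be arbitrary and let $e$ be a new marking next to $\partial D$. Then $l_e$ factors through $\Theta_D$; see \cite[Proposition 6.3 and Theorem 6.7]{W1}. Indeed, one reverses one of the two new markings by the half twist isomorphism of \cite{LS}, places the two markings end to end on $e$, and rejoins the strands by \eqref{r6}. This construction is diagrammatic and works over any ring.

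Thus (b) and (c) are equivalent in each of Theorems \ref{A} and \ref{B}.

\subsection{A prime ideal}

\begin{lemma}\label{prime}
Suppose that some quantum integer is not invertible. Then $R$ has a prime ideal $\p$ which contains a quantum integer and is a minimal prime over each quantum integer that it contains.
\end{lemma}
\begin{proof}
Among the primes containing a quantum integer choose $\p_0$, with $R/\p_0$ of characteristic zero if this is possible. Let $\p'\subset\p_0$ be another such prime. Then $R/\p'$ and $R/\p_0$ have the same characteristic, and $q$ is a root of unity in $R/\p'$. The subring of $R/\p'$ generated by $q$ is a finite field or a ring of cyclotomic integers, so it maps injectively to $R/\p_0$. Thus $\p'$ and $\p_0$ contain the same quantum integers. Any prime $\p\subset\p_0$ which is minimal over one of them has the required property.
\end{proof}

Injectivity is preserved by localization. When looking for counterexamples we may therefore replace $R$ by $R_\p$ and assume that
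\begin{equation}\label{local}
\begin{gathered}
R\text{ is local, its maximal ideal }\p\text{ contains a quantum integer,}\\
\text{and }\p=\sqrt{([k])}\text{ whenever }[k]\in\p.
\end{gathered}
\end{equation}

\section{Left inverses of the adding marking map}\label{s3}

\begin{lemma}\label{proj}
Suppose that all quantum integers are invertible. For each word $\eta$ there are finitely many $\beta_a\in\Web(\emptyset,\eta)$ and $\beta_a'\in\Web(\eta,\emptyset)$ such that $P=\sum_a\beta_a\beta_a'$ satisfies $P\beta=\beta$ and $\beta'P=\beta'$ for all $\beta\in\Web(\emptyset,\eta)$ and $\beta'\in\Web(\eta,\emptyset)$.
\end{lemma}
\begin{proof}
It is enough to work over the subring of $\mathbb Q(v)$ obtained from $\Z[v^{\pm1}]$ by inverting the quantum integers. The assertion passes from a word to its retracts. The word $-$ is a retract of $+^{n-1}$. To see this, join a sink to a source along $n-1$ edges. By \eqref{r1}--\eqref{r4} the result is a multiple of a single strand, and the coefficient is a unit because the closure is a unit multiple of $[n]!$. So we may assume that $\eta=+^m$. If $n\nmid m$, both modules are zero. Let $m=nk$.

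Let $s$ consist of $k$ sources side by side, and let $s'$ consist of $k$ sinks. The Hecke algebra $\mathcal H$ on $m$ strands acts by braids. After cancelling pairs of vertices by \eqref{r4} and reducing tangles to braids by \eqref{r1}--\eqref{r3}, we find
\[
\Web(\emptyset,\eta)=\mathcal Hs,\qquad \Web(\eta,\emptyset)=s'\mathcal H.
\]
The scalar $u=s's$ is a unit. By \eqref{r4}, $u^{-1}ss'$ is the image of an idempotent $\pi\in\mathcal H$, a tensor product of antisymmetrizers.

Since $[m]!$ is invertible, $\mathcal H$ is a product of matrix algebras. Let $z$ be the unit of the factor which acts on the invariant vectors of $V^{\ot m}$. By (i) we have $s'zs=u$. Therefore $zs=z\pi s=\pi zs=s$, and similarly $s'z=s'$. Thus $z$ acts as the identity on both modules. Finally, $z\pi$ is a nonzero idempotent matrix over a domain, so it generates $z\mathcal H$ as a two-sided ideal. Hence $z\in\mathcal H\pi\mathcal H$, and we take $P=z$.
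\end{proof}

\begin{proposition}\label{average}
If all quantum integers are invertible, then every adding marking map has a left inverse.
\end{proposition}
\begin{proof}
Define $\pi_\eta:V^\eta\to\Web(\emptyset,\eta)$ by $\pi_\eta(x)=\sum_a\RT(\beta'_a)(x)\,\beta_a$. Let $\tau\in\Web(\eta,\eta')$, and let $\gamma_b,\gamma_b'$ be the webs given by Lemma \ref{proj} for $\eta'$. Applying the lemma to $\gamma'_b\tau$ and then to $\tau\beta_a$ gives
\[
\pi_{\eta'}(\RT(\tau)x)=\sum_{a,b}(\gamma_b'\tau\beta_a)\RT(\beta_a')(x)\,\gamma_b=\tau\circ\pi_\eta(x).
\]
So the rule $\alpha[x]\mapsto\alpha\circ\pi_\eta(x)$, applied at $e$, respects \eqref{rt}. It defines a map $S(M,\cN\cup e)\to S(M,\cN)$ which fixes the webs that have no endpoint on $e$.
\end{proof}

The next proof moves a marking along an arc, as in \cite[Theorem 7.1]{W2}, but it does so on only one graded piece.

\begin{proposition}\label{drag}
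If $q^2=1$, $M$ is connected and $\cN\neq\emptyset$, then $l_e$ has a left inverse.
\end{proposition}
\begin{proof}
Choose a marking $e_0\subset\cN$ and a proper arc $c$ from a point near $e$ to a point near $e_0$. Let $M'$ be the exterior of $c$. Slide $e$ along the tube around $c$ until it prolongs $e_0$, and include $M'$ in $M$. This gives a linear map $S(M',\cN\cup e)\to S(M,\cN)$. The relations preserve the algebraic number $j$ of endpoints on $e$ modulo $n$, so we may redefine this map to be zero when $n\nmid j$.

The module $S(M,\cN\cup e)$ is obtained from $S(M',\cN\cup e)$ by allowing an edge to pass through $c$. In the image, such a move passes an edge through the strands that were dragged along $c$. Since $h=0$, relation \eqref{r1} shows that it multiplies the skein by $v^{\pm4j}$. This factor is $1$ when $n\mid j$. The map therefore descends to $S(M,\cN\cup e)$, and it is a left inverse of $l_e$.
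\end{proof}

\section{The stated $SL_n$-skein module of the thickened sphere}\label{s4}

Let $Y$ be $S^2\times[0,1]$ with a marking $e_i\subset S^2\times\{i\}$ for $i=0,1$. The algebra $U$ acts on $O$ by $u\cdot\langle\xi,-\,x\rangle=\langle\xi,-\,ux\rangle$. For a module $X$, write the double braiding on $X\ot V$ as $\sum_{i,j}L_{ij}\ot\mathsf e_{ij}$, where the $\mathsf e_{ij}$ are the matrix units.

\begin{lemma}\label{sphere}
We have $S(Y)=O/\sum_{i,j}(L_{ij}-\delta_{ij})O$.
\end{lemma}
\begin{proof}
The exterior of the arc $c=\{\infty\}\times[0,1]$ is a ball with two markings. By (iii) and general position, $S(Y)$ is the quotient of $O$ by the moves which push an edge across $c$. Slide the point where the edge meets $c$ towards $S^2\times\{0\}$, until only parallel strands of some type $\eta$ lie below it. The two webs then differ in a cup next to these strands. In one of them the cup is trivial, and in the other one of its legs encircles all the strands once. There is no framing factor, since the two cups become isotopic as framed arcs when the strands are erased.

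By \eqref{rt}, the rest of the web can be absorbed into a vector $y\in V^\eta\ot V\ot V^*$ at $e_1$, and these vectors span. The relations are thus the matrix coefficients of the vectors obtained from $y$ by applying the double braiding minus the identity to $V^\eta\ot V$ and then contracting $V$ with $V^*$. These vectors span $\sum(L_{ij}-\delta_{ij})V^\eta$.
\end{proof}

Let $Q=\{\mu\in\Z^n:\sum\mu_i=0\}$ be the root lattice, and let $O^0\subset O$ be the sum of the weight spaces with weights in $Q$. On modules with weights in $Q$, let $K_i$ act on the weight $\mu$ by $q^{\mu_i}$. We recall the shape of the $L$-operators \cite[Section 8.5]{KS}. The matrix $(L_{ij})$ is the product of two triangular matrices of opposite shapes. Their diagonal entries are the $K_i$. Their other entries are $h$ times a root vector times a unit monomial in $q$ and the $K_i$.

It follows that the operators
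\[
J_{ij}=(L_{ij}-\delta_{ij})/h
\]
are defined over $\Z[v^{\pm1}]$, and hence over any ring, even one in which $h=0$. For one index $a\in\{1,n\}$, the corner entry $J_{aa}$ acts on the weight $\mu$ by $q^{\mu_a}[\mu_a]$, where $[0]=0$ and $[-k]=-[k]$. The two entries next to this corner are Chevalley generators $E_b$ and $F_b$, up to unit monomials in $q$ and the $K_i$. Put
\[
JX=\sum_{i,j}J_{ij}X,\qquad C=O^0/JO^0=\bigoplus_{\mu\in Q}C_\mu.
\]

\begin{lemma}\label{coinv}
Suppose that the ground ring is a field.
\begin{enumerate}
\item If some quantum integer vanishes, then $1\in JO^0$.
\item If some quantum integer vanishes, then $C_\mu\neq0$ for some $\mu$ with $\mu_a\neq0$.
\item If no quantum integer vanishes, and $X$ is a summand of some $V^\eta$ with weights in $Q$ and without trivial summand, then $JX=X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), let $\ell\geq2$ be minimal with $[\ell]=0$. Then $q^{2\ell}=1$.

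(1) The divided power module of degree $r=n(\ell-1)$ has a basis $x^{(\mathbf m)}$, with $m_i\geq0$ and $\sum m_i=r$, on which
\[
E_i^{(j)}x^{(\mathbf m)}=\begin{bmatrix}m_i+j\\ j\end{bmatrix}x^{(\mathbf m+j\alpha_i)},\qquad
F_i^{(j)}x^{(\mathbf m)}=\begin{bmatrix}m_{i+1}+j\\ j\end{bmatrix}x^{(\mathbf m-j\alpha_i)}.
\]
Take $\mathbf m=(\ell-1,\dots,\ell-1)$. The quantum binomial coefficients vanish for $0<j<\ell$, and the vectors vanish for $j\geq\ell$. So $x^{(\mathbf m)}$ is invariant. Its diagonal matrix coefficient is therefore $\det_q^{\ell-1}=1$; here we use that $U$ maps onto the $q$-Schur algebra \cite{Du}, so that it separates the polynomials of degree $r$. Now $E_bx^{(\mathbf m-\alpha_b)}=[\ell-1]x^{(\mathbf m)}$ gives $1\in E_bO^0\subset JO^0$.

(2) In the dual of $O^0$, let $\mathfrak u$ be the algebra generated by the $E_i$, the $F_i$, and the $2\ell Q$-periodic functions of the weight. It is a Hopf algebra, and its augmentation ideal contains the $J_{ij}$. As for Lusztig's small quantum group \cite{Lus}, it is finite-dimensional. Indeed, it is spanned by periodic functions times ordered monomials in the root vectors, and $E_\alpha^\ell=[\ell]!E_\alpha^{(\ell)}=0$ for each root $\alpha$. By \cite{LaS} there is a nonzero $\Lambda\in\mathfrak u$ with $\Lambda u=\varepsilon(u)\Lambda$ for all $u\in\mathfrak u$. So $\Lambda$ is a nonzero functional on $C$.

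Choose a weight vector $f$ with $\Lambda(f)\neq0$. Let $y=u_{11}^{2\ell n}$, where $u_{11}$ is the highest matrix coefficient of $V$. Then $y$ has weight $2\ell(n-1,-1,\dots,-1)$ and is killed by all $E_i$ and $F_i$. Thus it is $\mathfrak u$-invariant, and $\Lambda(fy^j)=\Lambda(f)$ for all $j\ge0$. One of $f$ and $fy$ has a weight $\mu$ with $\mu_a\neq0$.

(3) The module $X$ is semisimple. The subspace $JX$ is a submodule, being the image of a module map $X\ot V\ot V^*\to X$. It contains $E_bX$, and $E_b$ is nonzero on every nontrivial simple module.
\end{proof}

\begin{proposition}\label{marked}
Suppose that $q^2\neq1$ and that some quantum integer is not invertible. Let $M$ be $S^3$ with three open balls removed, and let $e_0,e_1,e_2$ be markings on the three boundary spheres. Then
\[
l_{e_2}:S(M,e_0\cup e_1)\to S(M,e_0\cup e_1\cup e_2)
\]
is not injective.
\end{proposition}
\begin{proof}
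We may assume \eqref{local}. Apply Lemma \ref{coinv} over $R/\p$. By part (1), there is a finitely generated ideal $I\subset\p$ with $1\in IC$. By part (2), there is a weight $\mu$ with $\mu_a\neq0$ and $C_\mu\neq0$. The module $C_\mu$ is killed by $[\mu_a]$, so by \eqref{local} it is killed by a power of $I$. Hence there is a nonzero $f\in C$ with $If=0$.

Since $h\neq0$ and $O^0$ is torsion-free, multiplication by $h$ embeds $C$ in the summand $O^0/hJO^0$ of $S(Y)$. Lift $f$ to $O^0$ and put $z=hf\in S(Y)$. Then $z\neq0$ and $Iz=0$. We also have $h\cdot1=\sum_i a_ihf_i$ in $S(Y)$, with $a_i\in I$. Therefore
\[
z\ot1=f\ot h\cdot 1=\sum_i a_iz\ot f_i=0\quad\text{in }S(Y)\ot_RS(Y).
\]
Embed two disjoint copies of $Y$ in $M$, as collars of the spheres containing $e_0$ and $e_2$, each with a finger reaching $e_1$. Let $z'\in S(M,e_0\cup e_1)$ be the image of $z$ under the first embedding. Then $l_{e_2}(z')$ is the image of $z\ot1$, so it is zero. Filling in the third ball sends $z'$ back to $z$, so $z'\neq0$.
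\end{proof}

\section{Trace identities for 3-manifold groups}\label{s5}

Fix a prime $p$. Let $\F$ be an algebraic closure of $\F_p$, and put $G=SL_n(\F)$.

A {\bf trace polynomial} on a group $\pi$ is an integer polynomial in symbols $\tr(g)$, $g\in\pi$. It is {\bf balanced} if $g_1\cdots g_k\in[\pi,\pi]$ for each of its monomials $\tr(g_1)\cdots\tr(g_k)$.

Let $H\subset G$ be a finite subgroup. In an $H$-module, an element of the form $\sum_{g\in H}gx$ is called a {\bf norm}. Suppose that $H$ acts on a commutative $\F$-algebra $B$, and let it act diagonally on $M_n(B)=M_n(\F)\ot B$, by conjugation on the first factor. The norms form two-sided ideals in $B^H$ and $M_n(B)^H$. Put
\[
\widehat B=B^H/\text{norms},\qquad
\mathcal G(B)=SL_n(B)^H/\{g: g-1\text{ is a norm}\}.
\]
The trace induces a function $\mathcal G(B)\to\widehat B$. So a trace polynomial $f$ has a value $f(\rho)\in\widehat B$ on any homomorphism $\rho:\pi\to\mathcal G(B)$.

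The main result of this section is the following.

\begin{theorem}\label{trace}
There exist a closed connected 3-manifold $M$ with $H_1(M)$ torsion-free, a balanced trace polynomial $f$ on $\pi_1(M)$, a pair $(H,B)$ as above, and a homomorphism $\rho:\pi_1(M)\to\mathcal G(B)$, such that:
\begin{enumerate}
\item $f$ vanishes on every homomorphism $\pi_1(M)\to GL_n(A)$, for every commutative ring $A$;
\item $f(\rho)^{\ot m}\neq0$ in $\widehat{B^{\ot m}}$ for every $m\geq1$.
\end{enumerate}
\end{theorem}

We first obtain such an identity in a finitely presented group, and then move it to a 3-manifold group. The second step is in the spirit of the universality theorems of \cite{KaM}, but the construction is different.

\subsection{Two invariants}
Let $\cE=\mathrm{Hom}(M_n(\Z)/\Z1,\mathfrak{sl}_n(\Z))$, a lattice of rank $N=(n^2-1)^2$. It is spanned by the maps $X\mapsto\xi(X)W$, where $\xi(1)=0$ and $\tr W=0$. For $x\in GL_n(A)$, let $\n(x)\subset A$ be the ideal generated by these elements $\xi(x)$. It is the smallest ideal modulo which $x$ is scalar.

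A {\bf block} is a tuple $\mathbf s=(s_0,\dots,s_N,a_1,b_1,\dots,a_N,b_N)$ of group elements. Define balanced trace polynomials
\begin{align*}
F(\mathbf s)&=\det_{1\leq i,j\leq N}\Big(\tr(s_ia_j)\tr(s_i^{-1}b_j)-\tr(s_0a_j)\tr(s_0^{-1}b_j)\Big)\prod_{j=1}^N\tr\big((a_jb_j)^{-1}\big),\\
\nu(x,a,b)&=\big(\tr(xab)-\tr(xba)\big)\tr\big((xab)^{-1}\big).
\end{align*}
For matrices we clearly have $\nu(x,a,b)\in\n(x)$.

\begin{lemma}\label{cramer}
Let $\mathbf s$ be a block in $GL_n(A)$, and put $\partial_i=\Ad s_i-\Ad s_0\in\cE\ot A$.
\begin{enumerate}
\item For each $\phi\in\cE$, the map $F(\mathbf s)\phi$ is an $A$-linear combination of $\partial_1,\dots,\partial_N$.
\item If $x$ commutes with $s_iys_i^{-1}$ for $0\leq i\leq N$, then $F(\mathbf s)\,\n(x)\,\n(y)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(i,j)$ entry in the determinant is $\lambda_j(\partial_i)$, where $\lambda_j(\phi)$ is the trace of the operator $X\mapsto\phi(a_jXb_j)$ on $M_n(A)$. So $F(\mathbf s)$ is a multiple of the determinant of $\partial_1,\dots,\partial_N$ in a basis of $\cE$, and (1) is Cramer's rule.

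In (2) we have $[x,\partial_i(y)]=0$ for all $i$. By (1), $F(\mathbf s)\xi(y)[x,W]=0$ for all $\xi$ and $W$ as above. The entries of the matrices $[x,\mathsf e_{ij}]$, $i\neq j$, generate $\n(x)$.
\end{proof}

Let $\mathcal O=\F[SL_n]$ and $\mathcal D=\mathcal O/\mathfrak m^2$, where $\mathfrak m$ is the ideal of the identity. The group $G$ acts on both by conjugation. Each carries a $G$-invariant {\bf generic matrix}. Over $\mathcal D$ it is $1+X$, where $X$ is a generic traceless matrix any two of whose entries have product zero. Evaluating on generic matrices gives invariants
\[
F\in\mathcal O^{\ot(3N+1)},\qquad \nu\in\mathcal D\ot\mathcal O\ot\mathcal O.
\]

The second half of the next proof is the key step in Haboush's theorem \cite{Hab}.

\begin{lemma}\label{haboush}
There exist a nonzero finite-dimensional $G$-module $\mathrm{St}$ and equivariant linear maps from $\mathcal O^{\ot(3N+1)}$ and from $\mathcal D\ot\mathcal O\ot\mathcal O$ to $\End(\mathrm{St})$ which send $F$ and $\nu$ to the identity.
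\end{lemma}
\begin{proof}
We first check that both invariants are nonzero. For $\nu$ this holds because $\tr(X[a,b])$ is not identically zero. For $F$, consider the span of the operators $\Ad g-1$, $g\in G$. It is stable under left and right multiplication by $\Ad G$. It contains $X\mapsto\tr(\mathsf e_{12}X)\mathsf e_{12}$, which up to sign is the coefficient of $c^2$ in $\Ad(1+c\mathsf e_{12})$. The conjugates of $\mathsf e_{12}$ span $\mathfrak{sl}_n(\F)$, so the span is $\cE\ot\F$. The functionals $\lambda_j$ span the dual space as $a_j,b_j$ vary in $G$. Hence the determinant is not identically zero, and $F\neq0$.

Let $w$ be one of the two invariants. It remains nonzero in a finite-dimensional quotient module $W$, obtained by dividing by a power of the maximal ideal at the identity. Let $\mathrm{St}$ be the Steinberg module whose highest weight is $p^j-1$ times the sum of the fundamental weights. For large $j$, this weight stays dominant when any weight of $W$ is added to it, so $(W/\F w)\ot\mathrm{St}$ has a Weyl filtration. Since $\mathrm{St}$ is a dual Weyl module, $\mathrm{Ext}^1_G((W/\F w)\ot\mathrm{St},\mathrm{St})=0$ \cite[II.3.18 and II.4.13]{Jan}. So the inclusion $w\ot\mathrm{St}\subset W\ot\mathrm{St}$ splits. A retraction is the required map $W\to\End(\mathrm{St})$.
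\end{proof}

Choose $r$ with $p^r>\dim\mathrm{St}$, and fix the $p$-group
\[
H=\{1+c\,\mathsf e_{12}:c\in\F_{p^r}\}.
\]

\begin{corollary}\label{nonorm}
No tensor product of copies of $F$ and $\nu$ is a norm.
\end{corollary}
\begin{proof}
Apply Lemma \ref{haboush} to each factor and multiply in $\End(\mathrm{St})$. This equivariant map sends the tensor product to the identity. If the identity were a norm, then $\mathrm{St}$ would be projective over $H$ by Higman's criterion, and $p^r$ would divide $\dim\mathrm{St}$.
\end{proof}

\subsection{A finitely presented group}
Let $\mathfrak s$ be the image of $\mathfrak{sl}_n(\F)$ in $M_n(\F)/\F1$, and put $\cE'=\End(\mathfrak s)$. There is a natural equivariant surjection $\cE\ot\F\to\cE'$. For $\phi,\psi,\phi'\in\cE\ot\F$, the composition $\phi\psi\phi'$ depends on $\psi$ only through its image in $\cE'$.

\begin{lemma}\label{omega}
For some $K$ there is an element $\omega=\sum\omega_\sigma\sigma\in\Z[\mathfrak S_K]$ whose action on $(\cE')^{\ot K}$ by place permutations is nonzero and is a norm in $\End((\cE')^{\ot K})$.
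\end{lemma}
\begin{proof}
Let $m=\dim\cE'$. The group $H$ acts faithfully and unipotently on $\mathfrak s$, so its action on $\cE'$ embeds it in $SL_m(\F_{p^r})$. Take the partition $\lambda=(p^r-1)(m-1,\dots,1,0)$, and put $K=|\lambda|$. The dual Weyl module of $GL(\cE')$ with highest weight $\lambda$ is a quotient of $(\cE')^{\ot K}$, and the Weyl module is a submodule. Both are isomorphic to the $r$-th Steinberg module \cite[II.3.18]{Jan}, which is projective over $SL_m(\F_{p^r})$ \cite{Hum}.

We obtain a nonzero $GL(\cE')$-endomorphism of $(\cE')^{\ot K}$, defined over $\F_p$, which factors through a projective $H$-module. It is therefore a norm. By Schur--Weyl duality in arbitrary characteristic \cite{DP}, it comes from $\F_p[\mathfrak S_K]$.
\end{proof}

Consider the free group on letters $z,a,b$ and on the letters of disjoint blocks $\mathbf u$ and $\mathbf s^0,\dots,\mathbf s^{2K}$. If $P=\sum n_ig_i$ lies in its integral group ring and $\sum n_i=0$, put $z^P=\prod g_iz^{n_i}g_i^{-1}$, in any fixed order. Let $\Gamma$ be the quotient by the following finitely many relators:
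\begin{enumerate}
\item[(G1)] the commutators of $z$ with $u_izu_i^{-1}$, for $0\leq i\leq N$;
\item[(G2)] the words $z^P$ with $P=p(s^0_i-s^0_0)$, for $1\leq i\leq N$;
\item[(G3)] the words $z^P$ with
\begin{equation}\label{P}
P=\sum_\sigma\omega_\sigma\,\phi_0\psi_{\sigma(1)}\phi_1\psi_{\sigma(2)}\cdots\psi_{\sigma(K)}\phi_K,
\end{equation}
where each $\phi_j$ runs through the differences $s^j_i-s^j_0$, and each $\psi_j$ runs through the differences $s^{K+j}_i-s^{K+j}_0$, all independently.
\end{enumerate}
All these relators lie in the commutator subgroup. Put
\[
f_0=\nu(z,a,b)\,F(\mathbf u)\prod_{j=0}^{2K}F(\mathbf s^j).
\]

\begin{lemma}\label{group1}
The polynomial $f_0$ vanishes on every homomorphism $\Gamma\to GL_n(A)$.
\end{lemma}
\begin{proof}
By (G1) and Lemma \ref{cramer}(2), $F(\mathbf u)\n(z)^2=0$. Modulo $\n(z)^2$ we can write $z=\zeta(1+X)$, where $\zeta=z_{11}$ is a unit and $X$ has entries in $\n(z)$. Then $z^P=1+P\cdot X$, where the group ring acts through $\Ad$. So $F(\mathbf u)\,P\cdot z=0$ for each $P$ in (G2) and (G3).

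Let $\mathfrak a=F(\mathbf u)\prod_jF(\mathbf s^j)\,\n(z)$. By (G2) and Lemma \ref{cramer}(1), $p\mathfrak a=0$. The expression \eqref{P} is multilinear. Applying Lemma \ref{cramer}(1) once to each block gives $F(\mathbf u)\prod_jF(\mathbf s^j)\,P\cdot z=0$ for \emph{arbitrary} $\phi_j,\psi_j\in\cE$. Take $\phi_j(X)=\xi_j(X)W_j$. Then
\[
P\cdot z=c\,\xi_K(z)W_0,\qquad c=\sum_\sigma\omega_\sigma\prod_{j=1}^K\xi_{j-1}(\psi_{\sigma(j)}W_j)\in\Z.
\]
As $\xi_K$ and $W_0$ are arbitrary, $c\mathfrak a=0$. The functionals $\psi\mapsto\xi(\psi W)$ span the dual of $\cE'$, and $\omega$ is nonzero on $(\cE')^{\ot K}$. So we can choose the data with $p\nmid c$. Hence $\mathfrak a=0$, and $f_0\in\mathfrak a$.
\end{proof}

Let $B_0$ be the tensor product of a copy of $\mathcal D$ for $z$ and a copy of $\mathcal O$ for each other letter.

\begin{lemma}\label{group2}
The generic matrices define a homomorphism $\Gamma\to\mathcal G(B_0)$.
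\end{lemma}
\begin{proof}
Here $z=1+X$, and products of two entries of $X$ vanish. So (G1) and (G2) hold in $SL_n(B_0)$. For (G3) we must show that $P\cdot X$ is a norm. The tensor $\Psi=\psi_1\ot\dots\ot\psi_K\in(\cE')^{\ot K}\ot B_0$ is invariant, so $\omega\Psi$ is a norm by Lemma \ref{omega}. The element $P\cdot X$ is its image under the equivariant $B_0$-linear map
\[
\chi_1\ot\dots\ot\chi_K\longmapsto\phi_0\chi_1\phi_1\cdots\chi_K\phi_K(X).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{trace}}
Let $r_1,\dots,r_k$ be the relators of $\Gamma$. Take a handlebody $\mathbb H\subset S^3$ whose fundamental group is free on the letters of $\Gamma$, two letters $a',b'$, and $2N(k+1)$ further letters. Represent the relators by a link in $\mathbb H$. By changing crossings, make all its linking numbers in $S^3$ zero. Let $X_L$ be its exterior in $\mathbb H$, with meridians $m_j$ and zero-framed longitudes $\lambda_j$. Lift the letters to $\pi_1(X_L)$.

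Inclusion and linking numbers give a homomorphism $\pi_1(X_L)\to\pi_1(\mathbb H)\times\Z^k$. It becomes an isomorphism once the meridians are made central. Since $r_j$ lies in the commutator subgroup, we obtain two facts:
\begin{itemize}
\item $H_1(X_L)$ is free, and each $\lambda_j$ is null-homologous in $X_L$;
\item once the meridians are central, $\lambda_j$ is conjugate to the word $r_j$ in the lifted letters.
\end{itemize}

For $0\leq j\leq k$ let $Q_j$ be the product of a compact planar surface with a circle, called the fibre. We glue these pieces as follows. A {\bf flip} is a gluing of two boundary tori which exchanges the fibre and the boundary circle of the base, with a common sign $\pm$. Both signs reverse orientation.
\begin{itemize}
\item For $j\geq1$, glue one boundary torus of $Q_j$ to the $j$-th torus of $X_L$, matching the fibre with the meridian and the base circle with the longitude, compatibly with orientations.
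\item For $j\geq1$, the piece $Q_j$ has $2(N+1)$ other boundary tori. Glue them to $Q_0$ by flips with alternating signs.
\item Glue $N+1$ further pairs of boundary tori of $Q_0$ to each other by flips.
\item One boundary torus of $Q_0$ remains. Join it to $\partial\mathbb H$ by a 1-handle.
\end{itemize}
Call the result $M'$, and let $x=m_0$ be the fibre of $Q_0$. Apply van Kampen's theorem, with one stable letter for each flip, and eliminate the base circles. We find that $\pi_1(M')$ is generated by $\pi_1(X_L)$, by $x$, and by letters $s_{ji}$ ($j\geq0$) and $s'_{ji}$ ($j\geq1$), where $0\leq i\leq N$. For suitable orientations the added relations are
\begin{gather}
m_j\text{ commutes with }s_{ji}xs_{ji}^{-1},\text{ and for }j\geq1\text{ also with }s'_{ji}x(s'_{ji})^{-1},\label{m1}\\
\lambda_j=\prod_{i=0}^N\big(s_{ji}xs_{ji}^{-1}\big)\big(s'_{ji}x^{-1}(s'_{ji})^{-1}\big)\qquad(j\geq1).\label{m2}
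\end{gather}
They are trivial in homology, so $H_1(M')$ is free. Use the further letters of $\mathbb H$ to complete $s_{j0},\dots,s_{jN}$ to a block $\mathbf s_j$, and put
\[
f_1=\nu(x,a',b')\prod_{j=0}^kF(\mathbf s_j),\qquad f=f_0f_1.
\]

To prove (1), take a homomorphism $\pi_1(M')\to GL_n(A)$ and let $\mathfrak c=\sum_{j=0}^k\n(m_j)$. By \eqref{m1} and Lemma \ref{cramer}(2), we have $\mathfrak cf_1=0$. Modulo $\mathfrak c$, the meridians and $x$ are scalar. So $\lambda_j=1$ by \eqref{m2}, and hence $r_j=1$. Lemma \ref{group1} over $A/\mathfrak c$ gives $f_0\in\mathfrak c$. Therefore $f=0$.

To prove (2), let $B$ be the tensor product of $B_0$, a copy of $\mathcal D$ for $x$, and a copy of $\mathcal O$ for each other letter of $f_1$. Define $\rho$ on $\pi_1(X_L)$ through $\pi_1(\mathbb H)$. Send each letter to its generic matrix, and send $s'_{ji}$ to the same matrix as $s_{ji}$. Relation \eqref{m1} holds for $j\geq1$ because $m_j\mapsto1$. It holds for $j=0$ because products of two entries of $x-1$ vanish. Both sides of \eqref{m2} are trivial in $\mathcal G(B)$, by Lemma \ref{group2}. So $\rho$ is a homomorphism. The factors of $f$ involve disjoint sets of letters. Thus $f(\rho)^{\ot m}$ is represented by a tensor product of copies of $F$ and $\nu$, and Corollary \ref{nonorm} applies.

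Finally, let $M$ be the double of $M'$. It retracts onto $M'$, so $\rho$ extends, and (1) and (2) persist. Moreover $H_1(M)\cong H_1(M')\oplus H_1(M',\partial M')$, and $H_1(M',\partial M')\cong H^2(M')$ is torsion-free. \qed

\section{Stated $SL_n$-skein modules at $4n$-th roots of unity}\label{s6}

In this section $R$ is any commutative ring and $q^2=1$. We relate skeins to trace polynomials by rescaling links by their self-linking numbers. This is the idea behind the isomorphisms of \cite[Section 3]{W2}; see also \cite{Mar}.

Put $d=(-q)^{n-1}$. Direct calculation gives
\begin{equation}\label{const}
d^2=1,\quad t^2=v^{-4},\quad t^n=q^{n-1},\quad t^{2n}=t^{n^2}=1,\quad c_i/c_{\bar i}=d.
\end{equation}
Relation \eqref{r1} becomes $X_+=t^2X_-$, the trivial circle equals $dn$, and the coefficient $-q^{-1}v^2$ in \eqref{r4} equals $-dt^{-1}$.

Let $M$ be closed and connected. A framed null-homologous 1-cycle $\alpha$ has a self-linking number $w(\alpha)\in\Z$. Represent a balanced monomial $\tr(g_1)\cdots\tr(g_k)$ by a framed link $\alpha$, and put
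\[
\langle\tr(g_1)\cdots\tr(g_k)\rangle=d^kt^{-w(\alpha)}\alpha\in S(M).
\]
This skein is unchanged by crossing changes and changes of framing. We extend $\langle\ \rangle$ linearly, and we write $l:S(M)\to S(\widetilde M)$ for the adding marking map.

\begin{lemma}\label{vanish}
If a balanced trace polynomial $f$ vanishes on all homomorphisms $\pi_1(M)\to GL_n(A)$, for all commutative rings $A$, then $l\langle f\rangle=0$.
\end{lemma}
\begin{proof}
Let $A$ be the commutative ring with generators $g_{ij}$, $g\in\pi_1(M)$, and relations $1_{ij}=\delta_{ij}$ and $(gg')_{ij}=\sum_kg_{ik}g'_{kj}$. It is graded by $H_1(M)$, and $f$ is zero in its degree zero part $A_0$.

Represent an ordered monomial $\prod_a(g_a)_{i_aj_a}$ of degree zero by a union $\alpha$ of arcs in $\widetilde M$. The $a$-th arc represents $g_a$, and it runs from the $(2a-1)$-th endpoint on the marking to the $2a$-th, with states $(i_a,\bar j_a)$. Let $w$ be the self-linking number of the link obtained by closing each arc flatly near the marking. Let $\iota$ be the number of inversions of the sequence $i_1,j_1,i_2,j_2,\dots$. Assign to the monomial the skein
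\[
q^{\iota}\,t^{-w}\prod_ac_{i_a}^{-1}\cdot\alpha.
\]
By \eqref{r1} and \eqref{r2}, this does not depend on the choice of arcs.

Inserting two equal adjacent terms does not change the parity of $\iota$. So \eqref{r5} and \eqref{r6} give the two defining relations of $A$. Next, since $h=0$, the braiding sends $x\ot y$ to $q^{(\mu,\mu')}y\ot x$ when $x,y$ have weights $\mu,\mu'$. By \eqref{rt}, passing a pair of endpoints with states $(i,\bar j)$ over a pair with states $(k,\bar m)$ therefore costs
\[
q^{\delta_{ik}+\delta_{im}+\delta_{jk}+\delta_{jm}}.
\]
This move preserves $w$ and changes $q^\iota$ by the same factor. So the order of the factors is immaterial, and we have defined an additive map $A_0\to S(\widetilde M)$. By \eqref{r6} and $c_i/c_{\bar i}=d$, it sends $f$ to $l\langle f\rangle$.
\end{proof}

\begin{lemma}\label{detect}
Suppose that $H_1(M)$ is torsion-free and that $p$ is not invertible in $R$. Let $f$ be balanced, and let $\rho:\pi_1(M)\to\mathcal G(B)$ satisfy $f(\rho)\neq0$. Then $\langle f\rangle\neq0$.
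\end{lemma}
\begin{proof}
By a change of rings we may assume that $R$ is a field containing $\F$. We construct a linear map $\Phi:S(M)\to\widehat B\ot_{\F}R$ with $\Phi\langle f\rangle=f(\rho)$.

Let $\alpha$ be a framed link with $|\alpha|$ components, and let $T(\alpha)$ be the product of their traces under $\rho$. Put $\Phi(\alpha)=0$ unless $[\alpha]\in nH_1(M)$. If $[\alpha]=n[\gamma]$ for a framed link $\gamma$ disjoint from $\alpha$, put
\[
\theta(\alpha)=t^{w(\alpha-n\gamma)},\qquad\Phi(\alpha)=d^{|\alpha|}\theta(\alpha)T(\alpha).
\]
The class of $\gamma$ is unique. So a change of $\gamma$ alters the exponent by an element of $2n\Z+n^2\Z$, and $\theta$ is well defined by \eqref{const}. The function $\Phi$ respects \eqref{r1}--\eqref{r3}.

Now let $\alpha$ be a web. Choose a system $\beta$ of disjoint bands joining its sinks to its sources in pairs. Each band is attached to a vertex at a {\bf corner} between two consecutive edges. Pull the vertices together along $\beta$, expand by \eqref{r4} into links $\alpha_\sigma$, and apply $\Phi$. Here $\sigma$ runs through tuples of permutations. The result is zero for every $\beta$ unless $\alpha$ is null-homologous modulo $n$. In that case, up to a constant depending only on the number of vertices, it is
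\begin{equation}\label{three}
d^{|\alpha_1|}\cdot\theta(\alpha_1)\cdot\sum_\sigma\mathrm{sgn}(\sigma)T(\alpha_\sigma),
\end{equation}
because $\theta(\alpha_\sigma)=t^{|\sigma|}\theta(\alpha_1)$ and $|\alpha_\sigma|\equiv|\alpha_1|+|\sigma|\pmod 2$.

Let $\beta'$ be a second system, whose corners are reached from those of $\beta$ by $j$ steps in total. We compare the three factors of \eqref{three}.

Lift the holonomies of the edges and bands to $SL_n(B)^H$. The last factor is then the contraction of the edge holonomies with a determinant tensor at each vertex, the edges being ordered from the chosen corner. The band holonomies drop out, since they have determinant one. So this factor changes by $(-1)^{(n-1)j}$. If $n$ is odd, then $d=t^n=1$ and the other factors do not change either.

Let $n$ be even. A step at a corner composes the permutation that connects the edges of $\alpha$ into $\alpha_1$ with an $n$-cycle. A change in the pairing of sinks and sources composes it with an even permutation. So the first factor changes by $d^j$. For the second factor, regard $\alpha,\beta,\beta',\gamma,\gamma'$ as lying on one oriented ribbon surface, and put
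\[
x=\alpha+n\beta-n\gamma,\qquad y=\beta'-\beta-\gamma'+\gamma.
\]
Both cycles are null-homologous, and the two exponents are $w(x)$ and $w(x+ny)$. The antisymmetrization of the Seifert form is the intersection form. So the exponents differ by $n(x\cdot y)$ modulo $2n$. Counting intersections in the vertex disks gives $x\cdot y\equiv j\pmod2$. The second factor therefore changes by $t^{nj}=q^{(n-1)j}$.

The total change is $\big((-q)^{n-1}d\big)^j=1$. Hence $\Phi(\alpha)$ is independent of $\beta$. Choosing $\beta$ to suit a given local relation shows that $\Phi$ respects \eqref{r1}--\eqref{r4}. Taking $\gamma=\emptyset$ gives $\Phi\langle f\rangle=f(\rho)$.
\end{proof}

\section{Applications: injectivity of the splitting map}\label{s7}

\begin{proof}[Proof of Theorem \ref{C}]
Take $M$ and $f$ from Theorem \ref{trace}. Then $l\langle f\rangle=0$ by Lemma \ref{vanish}, and $\langle f\rangle\neq0$ by Lemma \ref{detect}.
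\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Propositions \ref{average} and \ref{drag} show that (a) implies (c), and Proposition \ref{marked} gives the converse. Conditions (b) and (c) are equivalent by Subsection \ref{split}.
\end{proof}

For Theorem \ref{A} we still need closed examples when $q^2\neq1$. Put $Z=S^1\times S^2$.

\begin{lemma}\label{empty}
Over any field, the empty web is nonzero in $S(Z^{\#m})$.
\end{lemma}
\begin{proof}
Fix a finite set of framed signed points on a sphere in $S^3$. Webs in the two complementary balls with these endpoints are paired by evaluation in $S^3$. By (i), this pairing has finite rank. Choose dual bases $\beta_a,\beta_a'$ of its nondegenerate quotients.

Given a web in $Z^{\#m}$, cut it along $m$ nonseparating spheres, one in each summand. Cap the two copies of each sphere with $\beta_a$ and $\beta'_a$, sum over $a$, and evaluate in $S^3$. A part of the web in a collar of one of the spheres induces mutually adjoint maps on the nondegenerate quotients. So it can be moved across the sphere without changing the sum. We obtain a functional on $S(Z^{\#m})$ which sends the empty web to $1$.
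\end{proof}

\begin{lemma}\label{torsion}
Assume \eqref{local}, and let $\ell$ be minimal with $[\ell]\in\p$. There is a skein $z\in S(Z\#Z)$ such that $z\equiv\emptyset$ modulo $\p$ and $h[\ell]^j\,l(z)=0$ for some $j\geq1$.
\end{lemma}
\begin{proof}
If $[\ell]=0$, take $z=\emptyset$. Suppose that $[\ell]\neq0$. If $n\not\equiv1\pmod\ell$, let $T$ be the symmetric power $S^{\ell-1}V$. Otherwise let $T$ be the kernel of the contraction $V\ot V^*\to R$. In either case $T$ is cut out by a web idempotent, since $[\ell-1]!$, respectively $[n]$, is a unit. The value $\Delta$ of the unknot coloured by $T$ is
\[
\pm\frac{[n][n+1]\cdots[n+\ell-2]}{[\ell-1]!},\qquad\text{respectively}\qquad[n-1][n+1].
\]
So $\Delta\in\p$. View $Z\#Z$ as the double of $\Sigma\times[0,1]$, where $\Sigma$ is a one-holed torus. Let $\kappa$ be the knot $\partial\Sigma$, with the surface framing, coloured by $T$. Put $z=\emptyset-\Delta\kappa$.

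It suffices to show that $h\,l(z)=0$ over $R'=R[1/[\ell]]$. By \eqref{local}, all quantum integers are invertible in $R'$. The cup-cap divided by $\Delta$ is an idempotent, and it gives a decomposition $T\ot T^*=R'\oplus X$. Over each residue field of $R'$, the module $T$ is absolutely simple, so $X$ has no trivial summand. Lemma \ref{coinv}(3) and Nakayama's lemma give $JX=X$. By Lemma \ref{sphere}, $h$ kills the matrix coefficients of $X$ in $S(Y)$.

Consequently $h$ kills, in the stated module, any skein which crosses an embedded sphere with colour $X$. To see this, join a collar of the sphere to the marking by a finger on each side, and cut the strands there by \eqref{r6}.

The knot $\kappa$ crosses each of the two spheres dual to the bands of $\Sigma$ with colour $T\ot T^*$. After multiplying by $h$, we may replace both crossings by cup-caps divided by $\Delta$. What remains is the boundary of a disk. Hence $h\,l(\kappa)=h\Delta^{-1}\emptyset$, and $h\,l(z)=0$.
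\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{average} and Subsection \ref{split}, (a) implies the equivalent conditions (b) and (c). These imply (d). Suppose now that (a) fails. If $q^2=1$, then $[k]=\pm k$, so some prime is not invertible, and (d) fails by Theorem \ref{C}.

Let $q^2\neq1$. Assume \eqref{local}, and take $z$ and $j$ from Lemma \ref{torsion}. We claim that there are a closed connected 3-manifold $M_0$, a skein $s\in S(M_0)$, and an ideal $I$ with the following properties:
\begin{enumerate}
\item $l(s)\in I\,S(\widetilde M_0)$;
\item $I^m\subset(h[\ell]^j)$ for large $m$;
\item for each $m$, the union $s^m$ of $m$ copies of $s$ is nonzero modulo $\p$ in $S(Z\#Z\#M_0^{\#m})$.
\end{enumerate}

Suppose that $h\notin\p$. Take $M_0=Z$ and $s=\emptyset$. By Lemmas \ref{sphere} and \ref{coinv}(1), we have $\emptyset\in I\,S(Y)$ for a finitely generated ideal $I\subset\p$. Embedding $Y$ in $\widetilde Z$ gives (1). Property (2) follows from \eqref{local}, and (3) is Lemma \ref{empty}.

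Suppose that $h\in\p$. Then $R/\p$ has positive characteristic $p$. Take $M_0$ and $f$ from Theorem \ref{trace}. Let $s$ be a lift of the skein $\langle f\rangle$ over $R/hR$, and let $I=(h)$. Property (1) is Lemma \ref{vanish}, and (2) follows from \eqref{local}. For (3), the $m$ copies of $\rho$, together with the trivial map on $\pi_1(Z\#Z)$, give a homomorphism from the free product to $\mathcal G(B^{\ot m})$. Now apply Theorem \ref{trace}(2) and Lemma \ref{detect} over $R/\p$.

This proves the claim. Let $M=Z\#Z\#M_0^{\#m}$ with $m$ large. The skein $z\cup s^m\in S(M)$ is nonzero by (3). Its image in $S(\widetilde M)$ comes from $l(z)\ot l(s)^{\ot m}$, which is zero by (1), (2) and Lemma \ref{torsion}. So (d) fails.
\end{proof}

Corollary \ref{D} is the case $q^2=1$ of Theorem \ref{A}.

\begin{thebibliography}{99}

\bibitem{CL} F.~Costantino and T.~T.~Q. L\^e.
\newblock Stated skein modules of 3-manifolds and TQFT.
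\newblock arXiv:2206.10906, 2022.

\bibitem{DP} C.~De Concini and C.~Procesi.
\newblock A characteristic free approach to invariant theory.
\newblock {\em Adv. Math.}, 21:330--354, 1976.

\bibitem{Du} J.~Du.
\newblock A note on quantized Weyl reciprocity at roots of unity.
\newblock {\em Algebra Colloq.}, 2:363--372, 1995.

\bibitem{GJS} S.~Gunningham, D.~Jordan, and P.~Safronov.
\newblock The finiteness conjecture for skein modules.
\newblock {\em Invent. Math.}, 232:301--363, 2023.

\bibitem{Hab} W.~J. Haboush.
\newblock Reductive groups are geometrically reductive.
\newblock {\em Ann. of Math.}, 102:67--83, 1975.

\bibitem{Hig} V.~Higgins.
\newblock Triangular decomposition of $SL_3$ skein algebras.
\newblock {\em Quantum Topol.}, 14(1), 2023.

\bibitem{HP} J.~Hoste and J.~H. Przytycki.
\newblock The Kauffman bracket skein module of $S^1\times S^2$.
\newblock {\em Math. Z.}, 220:65--73, 1995.

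\bibitem{Hum} J.~E. Humphreys.
\newblock The Steinberg representation.
\newblock {\em Bull. Amer. Math. Soc.}, 16:247--263, 1987.

\bibitem{Jan} J.~C. Jantzen.
\newblock {\em Representations of algebraic groups}, second edition.
\newblock Amer. Math. Soc., 2003.

\bibitem{KaM} M.~Kapovich and J.~J. Millson.
\newblock On representation varieties of 3-manifold groups.
\newblock {\em Geom. Topol.}, 21:1931--1968, 2017.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen.
\newblock {\em Quantum groups and their representations}.
\newblock Springer, 1997.

\bibitem{KM} J.~Korinman and J.~Murakami.
\newblock Relating quantum character varieties and skein modules.
\newblock arXiv:2211.04252, 2022.

\bibitem{LaS} R.~G. Larson and M.~E. Sweedler.
\newblock An associative orthogonal bilinear form for Hopf algebras.
\newblock {\em Amer. J. Math.}, 91:75--94, 1969.

\bibitem{Le} T.~T.~Q. L\^e.
\newblock Triangular decomposition of skein algebras.
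\newblock {\em Quantum Topol.}, 9:591--632, 2018.

\bibitem{LS} T.~T.~Q. L\^e and A.~S. Sikora.
\newblock Stated $SL(n)$-skein modules and algebras.
\newblock {\em J. Topol.}, 17(3):e12350, 2024.

\bibitem{Lus} G.~Lusztig.
\newblock Finite dimensional Hopf algebras arising from quantized universal enveloping algebras.
\newblock {\em J. Amer. Math. Soc.}, 3:257--296, 1990.

\bibitem{Mar} J.~March\'e.
\newblock The Kauffman skein algebra of a surface at $\sqrt{-1}$.
\newblock {\em Math. Ann.}, 351:347--364, 2011.

\bibitem{Sik} A.~S. Sikora.
\newblock Skein theory for $SU(n)$-quantum invariants.
\newblock {\em Algebr. Geom. Topol.}, 5:865--897, 2005.

\bibitem{W1} Z.~Wang.
\newblock On stated $SL(n)$-skein modules.
\newblock arXiv:2307.10288, 2023.

\bibitem{W2} Z.~Wang.
\newblock Stated $SL_n$-skein modules, roots of unity, and TQFT.
\newblock arXiv:2401.09995, 2024.

\end{thebibliography}

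\end{document}
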